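# Metastability and coarsening in the McKean–Vlasov equation with short-range attraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerber, Gvalani, Hairer, Pavliotis and Schlichting predicted that multi-cluster solutions of the McKean–Vlasov equation with strong short-range attraction exchange mass at Eyring–Kramers rates, persist for an exponentially long time, and then suddenly lose a cluster. We prove this in every dimension. We obtain equations for the masses and positions of the clusters, the lifetime with its exact prefactor, and the whole coarsening cascade down to one cluster. We also find two effects absent from the predicted picture. Clusters move while they exchange mass, and below an explicit distance they drift together before either evaporates. The proof uses the freezing method of Freidlin and Koralov.

## 1. Introduction

We study probability densities on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ that solve
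$$\partial_t\rho=\Delta\rho+\beta\,\nabla\cdot(\rho\,\nabla W*\rho),\qquad \beta\to\infty. \tag{1}$$
The potential is $W(x)=V(|x|)-1$, with fixed range $\ell<1/6$. We assume that $V$ is Lipschitz on $[0,\infty)$ and $C^2$ on $[0,\ell)$, with
$$V(0)=V'(0)=0,\quad V''(0)=\kappa>0,\quad V'>0\text{ on }(0,\ell),\quad V=1\text{ on }[\ell,\infty).$$
The main example is the noisy Hegselmann–Krause model, $V(s)=\min(s^2/\ell^2,1)$.

**Previous results.** Long-lived multi-cluster states of aggregation–diffusion equations are well known from heuristics and numerics [4, 9]. Evers and Kolokolnikov [7] derived a mass-exchange law for two spikes in a related model by formal asymptotics.

The most complete picture is that of Gerber et al. [10], for $d=1$. They prove that free-energy minimisers are uniform or single clusters. For the dynamics, they derive a mass-exchange ODE heuristically and test it numerically. It predicts a lifetime of order $e^{\beta m}$, where $m$ is the smallest mass, followed by a sudden collapse. They argue that the clusters cannot move, and they note that their ODE is in general valid only until the first cluster dissolves.

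The rigorous results I know concern other problems:

- the exit of one self-stabilising particle whose law stays near a stable equilibrium [13];
- a single droplet made of a fixed number of particles [1];
- tunnelling of the finite particle system at fixed temperature [3];
- mass transfer in an external double well under a scalar constraint [12].

To my knowledge, neither the mass-exchange law for (1) nor the exponent of the lifetime had been proved, even for two clusters on the circle.

**What is new.** Theorem 1 proves the mass-exchange law and gives the law of motion of the clusters. Theorem 2 gives the lifetime and decides between evaporation and migration. Theorem 3 follows the solution through all successive dissolutions. We start from clustered data, and do not treat the formation of clusters or clusters at distance $2\ell$ or less.

**Method.** Freidlin and Koralov [8] treat quasi-linear equations with a given drift and a small, solution-dependent diffusion. On exponential time scales, the nonlinear coefficient sees the solution only through one slowly varying number per well. They freeze these numbers, apply linear estimates that tolerate small time-dependent errors, and close the argument self-consistently.

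We follow this scheme with the masses and centres of the clusters as the frozen numbers. Here the solution creates its own wells, which can move and disappear. We therefore freeze with exponential accuracy, uniformly in the ratios of the masses.

## 2. Results

Put $u=\beta\rho$. Then
$$\partial_tu=\Delta u+\nabla\cdot(u\nabla\Phi_t),\qquad \Phi_t=W*u_t. \tag{2}$$
Since $\nabla W$ is bounded, each nonnegative $u_0\in L^1$ gives a unique global solution in $C([0,\infty);L^1)$. Up to its total mass, $u_t$ is the law of the *tagged particle* $dX=-\nabla\Phi_t(X)\,dt+\sqrt2\,dw$. We also write $u_t(S)=\int_Su_t$.

Consider masses $b_1,\dots,b_N$ and centres $x_1,\dots,x_N$ at mutual distances greater than $2\ell$. The *wells* are the balls $B_j=B(x_j,\ell)$, with outward normal $\nu$. Let $h_j$ be the continuous function that equals $\delta_{jk}$ on $\overline B_k$ and is harmonic in $\Omega=\mathbb T^d\setminus\bigcup_k\overline B_k$. Define
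$$z(b)=b\Big(\frac{e\kappa b}{2\pi}\Big)^{d/2}e^{-b},\qquad U=\sum_jz(b_j)h_j,\qquad b_*=\min_jb_j,\qquad z_*=z(b_*),$$
$$H_{jk}=\min\big\{b_jV(s)+b_kV(s'):\ s,s'\in[0,\ell],\ s+s'=\min(|x_j-x_k|-\ell,\,2\ell)\big\}.$$
Here $z(b)$ is the density of vapour in equilibrium with a cluster of mass $b$. The number $H_{jk}$ is the cost of bringing one particle from each of two clusters within range of each other.

Fix $\sigma\in(0,\ell)$ and a smooth radial cutoff $0\le\chi\le1$, equal to $1$ on $B(0,\ell+\sigma/4)$ and supported in $B(0,\ell+\sigma/3)$. The centre and mass of a cluster of $u_t$ are defined by
$$\int\chi(x-x_j)\,(x-x_j)\,u_t\,dx=0,\qquad b_j=\int\chi(x-x_j)\,u_t\,dx. \tag{3}$$

**Theorem 1 (reduced equations).** There is $r=r(W,\sigma)>0$ such that, for all $N\ge1$ and $A\ge1$, the following holds for $M$ large enough. Suppose that
$$|y_j-y_k|\ge2\ell+\sigma\ \ (j\ne k),\qquad v_0:=u_0\Big(\mathbb T^d\setminus\bigcup_jB(y_j,r)\Big)\le A. \tag{D}$$
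Put $a_j=u_0(B(y_j,r))$ and suppose that $a:=\min_ja_j\ge M$.

Then (3) has a continuous solution, $C^1$ for $t>0$, up to the first time $t_{\max}\le\infty$ at which $b_*\le M$ or two centres are within $2\ell+\sigma$. Up to that time:

1. For $t\le2a^2$, we have $|b_j-a_j|\le v_0+o(1)$, and $x_j$ is within $o(1)$ of the barycentre of $u_0$ on $B(y_j,r)$.
2. The mass of $u_t$ outside balls of radius $o(1)$ around the $x_j$ is at most $A+o(1)$ for $t\ge1$, and is $o(1)$ for $t\ge a^2$.
3. For $t\ge2a^2$,
$$\dot b_j=\int_{\partial B_j}\partial_\nu U+o(z_*),\qquad b_j\dot x_j=\ell\int_{\partial B_j}\nu\,\partial_\nu U+\sum_{k\ne j}F_{jk}+o(z_*). \tag{4}$$
The forces satisfy $F_{jk}=-F_{kj}$ and $|F_{jk}|\le e^{-(1-o(1))H_{jk}}+o(z_*)$. If $H_{jk}\le(1-\eta)b_*$ for a fixed $\eta>0$, then
$$F_{jk}=e^{-(1+o(1))H_{jk}}\,(\mathbf e_{jk}+o(1)), \tag{5}$$
where $\mathbf e_{jk}$ is the unit vector from $x_j$ to $x_k$.

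Each $o(1)$ is bounded by a function of $b_*(t)$ that vanishes at infinity and depends only on $d,W,N,\sigma,\chi,A$, and on $\eta$ in (5).

For $d=1$, let $g_{j,\pm}$ be the lengths of the gaps between $B_j$ and the neighbouring wells. The mass equation becomes
$$\dot b_j=\sum_\pm\frac{z(b_{j\pm1})-z(b_j)}{g_{j,\pm}}+o(z_*),$$
which is a mass-exchange law of the kind proposed in [10].

We return to (1). A *configuration* $q=(m_j,x_j)_j$ has positive masses summing to $1$, and we put $\mu(q)=\sum m_j\delta_{x_j}$. Fix a configuration $q^0$ with $N\ge2$ and all distances greater than $2\ell+\sigma$.

We call initial data $\rho_0^\beta$ *admissible* if $\rho_0^\beta(B(x_j^0,r))=m_j^0+o(1/\beta)$ and the barycentre of $\rho_0^\beta$ on this ball tends to $x_j^0$. Examples are Gaussian mixtures with variances $O(1/\beta)$, as in [10], and fixed densities supported in these balls with the given masses and barycentres. Measures are compared in the 1-Wasserstein distance.

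**Theorem 2 (lifetime).** Take admissible data. Let $H^0_{jk}$ be computed from the masses and centres of $q^0$, and let $\Lambda$ be the smallest of the numbers $m_j^0$ and $H_{jk}^0$.

(a) For every $\lambda<\Lambda$, we have $\rho_t\to\mu(q^0)$ uniformly for $1\le t\le e^{\lambda\beta}$.

(b) *Evaporation.* Suppose that only $m_1^0$ attains $\Lambda$. Put $\mathrm{cap}=\int|\nabla h_1|^2$, computed at $q^0$, and
$$\mathcal T_\beta=\frac1{\mathrm{cap}\cdot z(\beta m_1^0)}=\frac{e^{\beta m_1^0}}{\mathrm{cap}\cdot\beta m_1^0}\Big(\frac{2\pi}{e\kappa\beta m_1^0}\Big)^{d/2}.$$
For $0<\theta<1$, we have $b_1(\theta\mathcal T_\beta)=\beta m_1^0+\log(1-\theta)+o(1)$. For each small $\delta>0$, the mass $b_1/\beta$ reaches $m_1^0-\delta$ at time $(1+o(1))\mathcal T_\beta$.

(c) *Migration.* Suppose that only $H_{12}^0$ attains $\Lambda$. For each small $\delta>0$, the distance $|x_1-x_2|$ first decreases by $\delta$ at time $e^{\beta(\Lambda+o(1))}$. Until then, all masses $b_j/\beta$, all other centres, and the centre of mass of the pair change by $o(1)$.

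For example, take two Hegselmann–Krause clusters with $m_1<m_2$ at distance $L>2\ell$. Minimising a quadratic shows that migration occurs exactly when
$$L<\ell\big(1+\sqrt{1+m_1/m_2}\big).$$
In that case $\Lambda=m_1m_2(L/\ell-1)^2<m_1$, so the mass-exchange prediction fails although the wells are disjoint.

To describe a complete evaporation, label the lightest cluster $1$. Let $\omega_k=|\partial_\nu h_1|\,dS/\int|\nabla h_1|^2$ on $\partial B_k$. The total masses of these measures satisfy $|\omega_1|=\sum_{k\ne1}|\omega_k|=1$. With the evaporated mass as the independent variable, consider
$$m_1'=-1,\quad m_1x_1'=-\ell\!\int\!\nu\,d\omega_1,\qquad m_k'=|\omega_k|,\quad m_kx_k'=\ell\!\int\!\nu\,d\omega_k\quad(k\ne1). \tag{E}$$

**Theorem 3 (complete coarsening).** Suppose that the centres of $q^0$ are at least $L_0$ apart. There is $\ell_0(d,N,L_0)>0$ such that the following holds for $\ell\le\ell_0$.

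Define $q^1,\dots,q^{N-1}$ recursively, assuming at each step that the lightest cluster of $q^{i-1}$ is unique. The solution of (E) from $q^{i-1}$ exists until that cluster's mass vanishes. The other clusters converge, and their limit is $q^i$.

For admissible data there are times $\mathcal T_0=0$ and $\mathcal T_i=\exp\big(\beta(\min_jm_j^{i-1}+o(1))\big)$, with $\mathcal T_1\sim\mathcal T_\beta$, such that for every $\epsilon\in(0,1)$:

1. We have $\rho_t\to\mu(q^{i-1})$ uniformly on $[\mathcal T_{i-1}+1,(1-\epsilon)\mathcal T_i]$.
2. On $[(1-\epsilon)\mathcal T_i,\mathcal T_i]$ the solution, parametrised by the evaporated mass, converges uniformly to the path from $\mu(q^{i-1})$ to $\mu(q^i)$ given by (E).
3. Uniformly for $t\ge\mathcal T_{N-1}+1$, the solution is within $o(1)$ of a single Dirac mass.

For given centres and almost every choice of masses, the uniqueness assumption holds for all small $\ell$. For $d\ge2$, distinct masses suffice.

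For two clusters on the circle with gaps $g_\pm=g_{1,\pm}$, (E) gives
$$m_1x_1'=m_2x_2'=\frac{\ell(g_+-g_-)}{1-4\ell},\qquad g_+-g_-=\text{const}\cdot(m_1m_2)^{2\ell/(1-4\ell)}.$$
Unless the clusters are antipodal, the survivor moves by an amount that does not vanish as $\beta\to\infty$. This amount is $O(\ell)$, so the immobility argued in [10] is recovered as $\ell\to0$.

## 3. One time window

Choose $r_0<\ell$ with $\kappa/2\le V''\le2\kappa$ on $[0,r_0]$. Put $R=\min(r_0/2,\sigma/8)$ and $r=R/10$.

Let $\widetilde W(x)=\widetilde V(|x|)-1$ on $\mathbb R^d$, where $\widetilde V(0)=\widetilde V'(0)=0$ and $\widetilde V''(s)=V''(s\wedge r_0)$. Then $\widetilde W=W$ on $B(0,2R)$, and $\kappa/2\le\nabla^2\widetilde W\le2\kappa$ everywhere.

In Sections 3–6 we consider a sequence of solutions satisfying (D) with $a\to\infty$. We work on the window $[0,4T]$, where $T=a^2$, and pass to subsequences freely. Constants $c,C>0$ are independent of the term of the sequence, and $o(1)$ is uniform in time. No upper bound on $a_j/a$ is assumed.

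We may assume that the initial barycentres converge to points $\bar x_j$. Their mutual distances are at least $2\ell+0.9\sigma$. Put
$$K_j=B(\bar x_j,R),\qquad v(t)=u_t\Big(\mathbb T^d\setminus\bigcup_jK_j\Big).$$
Given points $\xi_j=\bar x_j+o(1)$, *cell $j$* is the set where $\xi_j$ is the nearest of them. In that cell we write $x=\xi_j+s\mathbf e$, with $s=|x-\xi_j|$. In this section $\xi_j=\bar x_j$.

Let $\mathcal L_t=\Delta-\nabla\Phi_t\cdot\nabla$. For $\phi\in W^{2,\infty}$,
$$\frac d{dt}\int\phi u_t=\int(\mathcal L_t\phi)u_t=\int(\Delta\phi)u_t-\frac12\iint(\nabla\phi(x)-\nabla\phi(y))\cdot\nabla W(x-y)\,u_t(x)u_t(y). \tag{6}$$
If $\phi$ is locally a minimum of finitely many such functions, the first equality holds with $\le$, where $\mathcal L_t\phi$ is computed almost everywhere. This follows by mollification, since the singular part of $\Delta\phi$ is nonpositive.

We use two elementary bounds. First, let $\phi$ be $\chi(\cdot-\xi_j)$ times an affine function. Then $\phi$ is affine on every $B(\bar x_k,\ell+R)$, so the double integrand in (6) vanishes if $x$ or $y$ lies in some $K_k$. Hence
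$$\Big|\int(\mathcal L_t\phi)u_t\Big|\le C(v+v^2). \tag{7}$$
Second, take a point of cell $j$ with $s\ge\ell/2$. The mass in $K_j$ pulls it inwards, and the other $K_k$ are out of range. Hence
$$\mathbf e\cdot\nabla\Phi_t\ge-\|\nabla W\|_\infty\,v(t)\qquad(s\ge\ell/2). \tag{8}$$

**Lemma 1 (confinement).**

(a) On $[0,4T]$, we have $u_t(K_j)\ge a_j-o(1)$, and the barycentre of $u_t$ on $K_j$ is $\bar x_j+o(1)$. On $[1,4T]$, we have $u_t(B(\bar x_j,\epsilon))\ge a_j-o(1)$ for each fixed $\epsilon>0$.

(b) For fixed $s_1,\dots,s_N\in(0,\ell]$ and $t\in[T,4T]$,
$$u_t\Big(\mathbb T^d\setminus\bigcup_jB(\bar x_j,s_j)\Big)\le\sum_je^{-a_j(V(s_j)-o(1))}.$$

*Proof.* Let $t^*\le4T$ be maximal such that $v\le A+1$ on $[0,t^*]$ and $\int_0^{t^*}v\le\sqrt a$. By (7), on this interval $u_t(K_j)=a_j+O(\sqrt a)$, and the barycentre on $K_j$ is $\bar x_j+o(1)$.

*Step 1: part (a) up to time $t^*$.* Regard $K_j$ as a Euclidean ball. Put
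$$P_t=\widetilde W*(u_t1_{K_j}),\qquad E_t=-1_{K_j}\,\nabla W*(u_t1_{K_j^c}).$$
Then $|E_t|\le Cv$ and $\lambda\le\nabla^2P_t\le9\lambda$, where $\lambda=\kappa a_j/3$. Consider on $\mathbb R^d$ the process
$$dX=(-\nabla P_t+E_t)(X)\,dt+\sqrt2\,dw, \tag{9}$$
started from $u_01_{B(y_j,r)}/a_j$. Until it leaves $K_j$, it is a tagged particle.

Let $\dot\gamma=-\nabla P_t(\gamma)$ with $\gamma_0=y_j$. Let $dQ=-\lambda Q\,dt+\sqrt2\,dw$ with $Q_0=0$. Convexity gives
$$\tfrac d{dt}|X-\gamma-Q|\le-\lambda|X-\gamma-Q|+10\lambda|Q|+C.$$
The Ornstein–Uhlenbeck process satisfies $\mathbb P(\sup_{[0,4T]}|Q|>\epsilon)\le C(1+\lambda T)e^{-c\lambda\epsilon^2}$. So for fixed $\epsilon\le r$, outside an event of probability $e^{-c_\epsilon a_j}$,
$$|X_t-\gamma_t|\le re^{-\lambda t}+\epsilon\qquad\text{for all }t\le t^*.$$

As long as $|\gamma-\bar x_j|\le R/2$, these paths stay in $K_j$. Therefore $u_t$ has mass at least $a_j-o(1)$ within distance $re^{-\lambda t}+\epsilon$ of $\gamma_t$. Comparing barycentres gives
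$$|\gamma_t-\bar x_j|\le re^{-\lambda t}+\epsilon+o(1)<R/2.$$
By continuity this persists up to $t^*$, which proves (a) there. In particular $v\le A+o(1)$, so $t^*>1$.

Since $\nabla W$ is bounded, and continuous on $B(0,\ell)$, it follows that for $1\le t\le t^*$
$$\nabla\Phi_t(x)=a_j\big(\nabla W(x-\bar x_j)+o(1)\big)\quad\text{locally uniformly in }B(\bar x_j,\ell). \tag{10}$$

*Step 2: a Lyapunov function.* Fix $\theta\in(0,1)$ and $0<s_0<s_j<\ell$. Choose $G\in C^2[0,\infty)$ with $G=1+s^2$ near $0$, with $G'>0$ on $(0,\infty)$, and with $G'=e^{-C_1s}$ for $s\ge\ell/2$. Here $C_1=1+2(d-1)/\ell+(A+1)\|\nabla W\|_\infty$. In cell $j$ put
$$\Theta=G(s)\exp\big(-\theta a_j(V(s_j)-V(s))_+\big).$$
This function is locally a minimum of $C^2$ functions. It satisfies the following bounds.

- For $s\ge\max(s_j,\ell/2)$, (8) gives $\mathcal L_t\Theta\le-G'$.
- For $s_j\le s\le\ell/2$, (10) gives $\mathcal L_t\Theta\le C-ca_j$.
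- For $s_0\le s\le s_j$, (10) gives $\mathcal L_t\Theta/\Theta=a_j^2\big((\theta^2-\theta)V'(s)^2+o(1)\big)$.
- For $s\le s_0$, we have $\Theta+|\mathcal L_t\Theta|\le Ca_j^2e^{-\theta a_j(V(s_j)-V(s_0))}$.

Thus $\mathcal L_t\Theta\le-c\Theta$ for $s\ge s_0$. Step 1 gives $\int\Theta u_1\le C$. By (6), for $1\le t\le t^*$,
$$u_t\Big(\mathbb T^d\setminus\bigcup_jB(\bar x_j,s_j)\Big)\le\int\Theta u_t\le Ce^{-ct}+C\sum_ja_j^3e^{-\theta a_j(V(s_j)-V(s_0))}.$$
Taking $s_j=R$ gives $\int_0^{t^*}v\le C$. Hence $t^*=4T$.

Since $e^{-cT}\le e^{-2a}$, part (b) follows on letting $\theta\uparrow1$ and $s_0\downarrow0$. The case $s_j=\ell$ follows by monotonicity and the continuity of $V$. ∎

For $\xi\in K_j$, the integral $\int\chi(x-\xi)(x-\xi)u_t$ equals $\int_{K_j}(x-\xi)u_t$ plus a function of $\xi$ with $C^1$ norm $O(v)$. So it has a unique zero $x_j(t)\in K_j$, and $x_j(t)=\bar x_j+o(1)$. The implicit function theorem makes this zero $C^1$ in $t$. Also $0\le b_j-u_t(K_j)\le v$.

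Call a quantity *negligible* if it is $O(e^{-ca})$. On $[T,4T]$, the mass $v$ is negligible by Lemma 1(b). By (7), so is the change of each $b_j$. We may therefore treat $z_j:=z(b_j)$ and $z_*$ as constants on this interval. Note that $z_*=e^{-a(1+o(1))}$.

## 4. Freezing the potential

Along a subsequence, each cluster is either *light*, with $a_j\le3a$, or *heavy*, with $a_j>3a$.

**Lemma 2.** There are a fixed $r_1\in(0,R/4)$, points $\xi_j\to\bar x_j$, and nondecreasing Lipschitz functions $\varphi_j\le0$ that vanish for $s\ge\ell+R$, all independent of time, such that the following hold for $t\in[T+2,4T]$.

- **(P1)** For each $\epsilon>0$, $\varphi_j$ and $\varphi_j'$ tend to $0$ uniformly on $[\ell+\epsilon,\infty)$. For fixed $s<s'$ with $s<\ell$, we have $\varphi_j(s')-\varphi_j(s)\to\infty$.
- **(P2)** In a light cell, $\nabla\Phi_t=\varphi_j'(s)\mathbf e+o(1)$. In a heavy cell, $\mathbf e\cdot\nabla\Phi_t\ge\varphi_j'(s)-o(1)$ for $s\ge r_1$.
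- **(P3)** In every cell, $\int_{r_1\le s\le2r_1}|e^{\varphi_j}u_t-z_j|\,dx=o(z_*)$.

*Proof. Heavy clusters.* Take $\xi_j=\bar x_j$ and any $r_1$ with $V(2r_1)<1/2$. Put
$$\varphi_j(s)=-2a\,(V(\ell')-V(s))_+,$$
where $\ell'\uparrow\ell$ so slowly that (10) gives $\mathbf e\cdot\nabla\Phi_t\ge2aV'$ on $[r_1,\ell']$. Then (P1) is clear, and (8) completes (P2).

On the annulus in (P3), the mass of $u_t$ is $o(1)$ and $e^{\varphi_j}=o(z_*)$. Since also $z_j=o(z_*)$, (P3) holds.

*Light clusters: the frozen profile.* Put $b=u_T(B(\bar x_j,r))$. It differs negligibly from $b_j$, and $b\le4a$. Powers of $b$ and $T$ therefore preserve negligibility.

Since $\widetilde W$ is even and uniformly convex, there is a unique centred probability density $\pi$ on $\mathbb R^d$ with finite variance such that [5, 14]
$$b\pi=\tilde z\,e^{-\widetilde\Phi},\qquad\widetilde\Phi=b\,\widetilde W*\pi,\qquad\tilde z\text{ a constant}.$$
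By uniqueness it is radial. Since $b\kappa/2\le\nabla^2\widetilde\Phi\le2b\kappa$, it is radially decreasing and satisfies $\pi(x)\le Cb^{d/2}e^{-b\kappa|x|^2/4}$.

It follows that $b^{-1}\nabla^2\widetilde\Phi(x/\sqrt b)\to\kappa I$ locally uniformly. Under $\pi$, the variable $\sqrt b\,x$ therefore converges with all moments to a Gaussian with covariance $I/\kappa$. Hence
$$\widetilde\Phi(0)=-b+b\int\widetilde V(|x|)\,\pi(x)\,dx=-b+d/2+o(1).$$
Laplace's method for $\int e^{-\widetilde\Phi}$ now gives $\tilde z=(1+o(1))z(b)$.

*Light clusters: convergence to the profile.* Restart (9) at time $T$ from $u_T1_{B(\bar x_j,r)}/b$. Put $\xi_j=\mathbb EX_T$, and take this point as the origin.

By the argument of Step 1 of Lemma 1, $X_t$ has bounded second moments and stays in $K_j$ up to time $4T$, except with negligible probability. Both $u_t1_{K_j}$ and $b\,\mathrm{Law}(X_t)$ dominate the contribution of the paths that have not left $K_j$, and their masses differ negligibly. So they are negligibly close in total variation. The drift of $X$ is therefore
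$$-b\,(\nabla\widetilde W*\mathrm{Law}X_t)(X_t)+\mathcal E_t,\qquad\text{with }\mathbb E|\mathcal E_t|^2\text{ negligible}.$$

We use a synchronous coupling, as in [14]. Let $dY=-\nabla\widetilde\Phi(Y)\,dt+\sqrt2\,dw$ be stationary with law $\pi$, and put $D=X-Y$. Symmetrising with an independent copy of $(X,Y)$ gives
$$\tfrac d{dt}\mathbb ED=\mathbb E\mathcal E,\qquad\tfrac d{dt}\mathbb E|D|^2\le-b\kappa\big(\mathbb E|D|^2-|\mathbb ED|^2\big)+2\,\mathbb E[D\cdot\mathcal E].$$
Since $\mathbb ED_T=0$, the quantity $\mathbb E|D_t|^2$ is negligible on $[T+1,4T]$. So is $\mathbb E|\dot D_t|^2$, because $\nabla\widetilde W$ is Lipschitz.

We pass to total variation by a change of measure, as in [2]. For $t\ge T+2$ and $\tau\in[t-1,t]$, put $Z_\tau=Y_\tau+(\tau-t+1)D_\tau$. This process starts at $Y_{t-1}$ and ends at $X_t$. It solves the equation of $Y$ with an additional adapted drift $f$ of negligible $L^2$ norm.

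By Girsanov's theorem, the relative entropy of its law with respect to that of $Y$ is at most $\frac14\mathbb E\int|f|^2$. Pinsker's inequality then gives a constant $c_0>0$ with
$$\|u_t1_{K_j}-b\pi\|_{L^1}\le e^{-c_0a}. \tag{11}$$

Define $\varphi_j(|x|)=b\,W*(\pi1_{B(0,R)})(x)$, with the convolution taken in $\mathbb R^d$. It is nondecreasing, because a convolution of nonnegative radially nonincreasing functions is radially nonincreasing.

Property (P1) follows from the Gaussian tail of $\pi$ and the uniform convergence $\varphi_j/b\to V-1$. Property (P2) follows from (11), since $\nabla W$ is bounded and $v$ is negligible.

Finally, $\varphi_j-\widetilde\Phi$ is negligible on $B(0,R)$. So the integral in (P3) is at most
$$e^{-c_0a}\,e^{-b(1-V(2r_1)-o(1))}+o(z_j).$$
This is $o(z_*)$ once $r_1$ is so small that $V(2r_1)<c_0/2$. ∎

## 5. The density between the wells

In this section $\Omega$, $B_j$ and $h_j$ are formed with the centres $\bar x_j$.

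**Lemma 3.** For every $g\in C_c^\infty(\Omega)$, uniformly for $t\in[2T,4T]$,
$$\int g\,u_t=\sum_jz_j\int g\,h_j+o(z_*).$$

*Proof.* We use test functions adapted to the frozen potential, in the spirit of Evans and Tabrizian [6].

In cell $j$ put $\varpi=e^{\varphi_j(s)}1_{s\ge r_1}$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ for $s\le r_1$ and $\zeta=1$ for $s\ge2r_1$. For a fixed Lipschitz function $p\ge0$, define
$$\Psi_j[p](s)=\int_0^se^{\varphi_j(\varsigma)}\varsigma^{1-d}\zeta(\varsigma)p(\varsigma)\,d\varsigma,\qquad\Psi^0[p](s)=\int_\ell^{s\vee\ell}\varsigma^{1-d}p(\varsigma)\,d\varsigma.$$
By (P1), monotonicity and dominated convergence,
$$e^{-\varphi_j}\Psi_j[p]\to\Psi^0[p]\quad\text{uniformly on bounded intervals}. \tag{12}$$
On bounded intervals in $[\ell+\epsilon,\infty)$, we also have $\Psi_j[p]\to\Psi^0[p]$ in $W^{2,\infty}$. A direct computation and (P2) give
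$$\mathcal L_t\Psi_j[p]=e^{\varphi_j}s^{1-d}\big[(\zeta p)'-\zeta p\,(\mathbf e\cdot\nabla\Phi_t-\varphi_j')\big]\le e^{\varphi_j}s^{1-d}(\zeta p)'+o(1)\varpi. \tag{13}$$
In light cells the last inequality is an equality.

*Step 1: an upper bound of the right order.* Take $p=e^{-s}$. For $s\ge\ell+R$, the difference $\Psi_j[p]-\Psi^0[p]$ is a constant $\delta_j\to0$. In cell $j$ put
$$\Theta=\Psi_j[p]-\delta_j\big(1-\chi(\cdot-\xi_j)\big).$$
Near the cell boundaries, $\Theta$ is one and the same increasing function of the distance to $\{\xi_1,\dots,\xi_N\}$. So (6) applies as an inequality. We have $0\le\Theta\le C\varpi$, and (13) gives
$$\mathcal L_t\Theta\le-c\varpi+C\varpi1_{s\le2r_1}.$$
By (P3),
$$\frac d{dt}\int\Theta u_t\le-c\int\varpi u_t+Cz_*.$$
At time $T+2$ we have $\int\Theta u\le C$, and $e^{-cT}=o(z_*)$. Gronwall's lemma gives $\int\Theta u_t\le Cz_*$ for $t\ge3T/2$. Integrating the inequality once more gives
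$$\int_I\int\varpi u_t\,dx\,dt\le Cz_*\quad\text{for every unit interval }I\subset[3T/2,4T]. \tag{14}$$

Now fix $t\in[2T,4T]$, a large $S_0$ and a small $\epsilon>0$. By (14), there is $S\in[S_0,S_0+1]$ with $\int\varpi u_{t-S}\le Cz_*$. Let $\mathcal A_j$ be the layer $\ell+\epsilon\le s\le\ell+2\epsilon$ in cell $j$. The constants below do not depend on $\epsilon$.

*Step 2: heavy wells absorb.* Let $j$ be heavy. Let $p$ equal $1$ for $s\le\ell+\epsilon$, equal $0$ for $s\ge\ell+2\epsilon$, and be linear in between. Put $\Xi=\chi(\cdot-\xi_j)\Psi_j[p]$. By (12) and (13), we have $0\le\Xi\le(C\epsilon+o(1))\varpi$ and, in cell $j$,
$$\mathcal L\Xi\le-c\epsilon^{-1}1_{\mathcal A_j}+(C\epsilon+o(1))\varpi+C\varpi1_{s\le2r_1}.$$
The last term has integral $o(z_*)$ against $u$, by (P3). Integrating over $[t-S,t]$ gives
$$\epsilon^{-1}\int_{t-S}^tu_{t'}(\mathcal A_j)\,dt'\le(C_{S_0}\epsilon+o(1))z_*. \tag{15}$$

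*Step 3: duality.* Let $\psi_\tau$ solve the Dirichlet heat equation in $\Omega$ with $\psi_0=g$. It is smooth up to the boundary, where $\psi=\Delta\psi=0$. It satisfies $\|\psi_\tau\|_{C^1}\le Ce^{-c\tau}$. Put
$$n_j(\tau,\mathbf e)=\ell^{d-1}\partial_\nu\psi_\tau(\bar x_j+\ell\mathbf e),\qquad J_j(\tau)=\int_{S^{d-1}}n_j\,d\mathbf e=\int_{\partial B_j}\partial_\nu\psi_\tau.$$
Let $\chi_\epsilon(s)$ decrease smoothly from $1$ to $0$ across $\mathcal A_j$, with $k$-th derivative $O(\epsilon^{-k})$. Define
$$\hat\psi=\begin{cases}(1-\chi_\epsilon)\psi+\chi_\epsilon\Psi_j[1]\,n_j&\text{in light cells},\\(1-\chi_\epsilon)\psi&\text{in heavy cells}.\end{cases}$$
Then $\hat\psi_0=g$ for small $\epsilon$, and $|\hat\psi_S|\le Ce^{-cS}\varpi$. By (6),
$$\int g\,u_t=\int\hat\psi_Su_{t-S}+\int_0^S\!\!\int\big[(\mathcal L_{t-\tau}-\partial_\tau)\hat\psi_\tau\big]u_{t-\tau}\,dx\,d\tau. \tag{16}$$
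Lemma 1(b) gives $\nabla\Phi=o(1)$ where $s\ge\ell+\epsilon$. We estimate the bracket in (16) in four regions.

- For $s\ge\ell+2\epsilon$, it is $o(1)$.
- On a heavy layer it is $O(1/\epsilon)$, since $\psi=O(\epsilon)$ there. In a heavy cell it vanishes for $s<\ell+\epsilon$.
- On a light layer it is $O(\epsilon)+o(1)$. Replacing $\xi_j$ by $\bar x_j$ and $\Psi_j$ by $\Psi^0$ costs $o(1)$. The functions $\Psi^0[1]n_j$ and $\psi$ have the same value, normal derivative and Laplacian on $\partial B_j$. Their difference therefore vanishes to third order there.
- In a light cell with $s\le\ell+\epsilon$, the gradients of $\Psi_j=\Psi_j[1]$ and $n_j$ are orthogonal. So the bracket equals
$$n_j\,\mathcal L\Psi_j+\Psi_j(\Delta n_j-\nabla\Phi\cdot\nabla n_j-\partial_\tau n_j)=e^{\varphi_j}s^{1-d}\zeta'n_j+(O(\epsilon)+o(1))\varpi,$$
by (P2), (12) and (13). By (P3), the first term has integral $z_jJ_j+o(z_*)$ against $u$.

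Insert these estimates into (16), and use (14) and (15). Since $z_j=o(z_*)$ for heavy clusters, we obtain
$$\Big|\int g\,u_t-\sum_jz_j\int_0^SJ_j\,d\tau\Big|\le\big(Ce^{-cS_0}+C_{S_0}\epsilon+o(1)\big)z_*.$$
Green's formula gives $\frac d{d\tau}\int_\Omega h_j\psi_\tau=-J_j$. Hence $\int_0^SJ_j=\int gh_j+O(e^{-cS_0})$. Pass to the limit along the sequence, then let $\epsilon\to0$, and finally let $S_0\to\infty$. ∎

## 6. Proof of Theorem 1

**The equations.** Let $t\in[2T,4T]$, and now form the wells with the centres $x_j=x_j(t)$. Let $\phi=\chi(\cdot-x_j)\alpha$, where $\alpha$ is $1$ or a coordinate of $x-x_j$.

Differentiate (3). Then $\dot b_j$, or the corresponding coordinate of $b_j\dot x_j$, equals
$$\int(\mathcal L_t\phi)u_t+O\Big(|\dot x_j|\int|\nabla\chi(\cdot-x_j)|\,u_t\Big).$$
By (7), $\dot x_j=o(1)$. By Lemma 3, compact subsets of the limiting domain $\Omega$ have mass $O(z_*)$. So the error term is $o(z_*)$.

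The functions $h_k$ depend smoothly on the centres, and $x_k\to\bar x_k$. Lemma 3 and Green's formula therefore give
$$\int(\Delta\phi)u_t=\int_\Omega U\Delta\phi+o(z_*)=\int_{\partial B_j}\alpha\,\partial_\nu U+o(z_*).$$
Here we used that $U$ is constant on $\partial B_j$ and that $\int_{\partial B_j}\partial_\nu\alpha=0$.

In the double integral of (6), only pairs with both points outside $\bigcup K_k$ contribute. Pairs with a point outside all wells contribute at most $Cv\,e^{-a(1-o(1))}=o(z_*)$, by Lemma 1(b). Since $\nabla\phi$ is constant on each well, the remaining pairs contribute $\nabla\alpha\cdot\sum_{k\ne j}F_{jk}$, where
$$F_{jk}=\iint_{B_j\times B_k}\nabla W(y-x)\,u_t(x)u_t(y)\,dx\,dy=-F_{kj}.$$
This proves (4) on the window.

**The forces.** Put $L=|x_j-x_k|$. If $L\ge3\ell$, then $F_{jk}=0$. Otherwise, a contributing pair has radii $s=|x-x_j|$ and $s'=|y-x_k|$ with $s+s'\ge L-\ell$. In particular $s,s'\ge\sigma/2$, and likewise $H_{jk}\ge c(b_j+b_k)$.

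By Lemma 1(b), the mass in $B_j$ at radius at least $s$ is at most
$$e^{-a_j(V(s)-o(1))}+e^{-a(1-o(1))}.$$
Partition the radii into finitely many short intervals, multiply these bounds, and let the mesh tend to zero. This gives $|F_{jk}|\le e^{-(1-o(1))H_{jk}}+o(z_*)$.

Now suppose $H_{jk}\le(1-\eta)b_*$. Then $b_j,b_k=O(a)$, and the minimising radii $s,s'$ stay away from $\ell$. We may assume that they converge. We claim that for each fixed point $p\in B(\bar x_j,\ell)$ and each $\epsilon>0$,
$$u_t(B(p,\epsilon))\ge e^{-a_j(V(|p-\bar x_j|)+o(1))}. \tag{17}$$

To see this, rescale time by $a_j$. By (10), on compact subsets of the well the tagged particle solves
$$dX=-(\nabla W(X-\bar x_j)+o(1))\,d\tau+\sqrt{2/a_j}\,dw.$$
The uphill path $\dot\gamma=\nabla W(\gamma-\bar x_j)$ from radius $\epsilon'$ to $p$ has action $\frac14\int|\dot\gamma+\nabla W|^2\le V(|p-\bar x_j|)$. Its starting point can be reached from any point of $B(\bar x_j,\epsilon')$ with action $O(\epsilon'^2)$, and that ball has mass at least $1$. The Freidlin–Wentzell lower bound gives (17) as $\epsilon'\to0$. The uniform $o(1)$ error in the drift changes the Girsanov exponent only by $o(a_j)$.

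Apply (17) at the points of the segment $[\bar x_j,\bar x_k]$ with radii $s+2\epsilon$ and $s'+2\epsilon$. For pairs in the two resulting balls, $\mathbf e_{jk}\cdot\nabla W(y-x)\ge c_\epsilon>0$. For all other pairs this quantity is nonnegative, because a hyperplane orthogonal to $\mathbf e_{jk}$ separates the wells. Letting $\epsilon\to0$ gives
$$\mathbf e_{jk}\cdot F_{jk}\ge e^{-(1+o(1))H_{jk}}.$$

If $y-x$ makes an angle of at least $\vartheta>0$ with $\mathbf e_{jk}$, the two radii sum to at least $L-\ell\cos\vartheta$. Since $V$ is strictly increasing on $[0,\ell]$, the upper-bound argument shows that such pairs contribute at most $e^{-H_{jk}-c_\vartheta a}$. This proves (5).

**Joining the windows.** The estimates hold along a subsequence of every sequence with $a\to\infty$. Hence they hold uniformly over data satisfying (D). Lemma 1 and conservation of mass give statement 1, and statement 2 on the first window.

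Put $t_0=0$ and $t_{i+1}=t_i+T_i$, where $T_i$ is the value of $a^2$ for the window started at $t_i$. While $t_{i+1}\le t_{\max}$, Lemma 1(b) shows that (D) holds at time $t_{i+1}$ with $y_j=x_j(t_{i+1})$ and $v_0=o(1)$.

The value of $a$ changes by $O(A)$ from one window to the next. So for large $M$, consecutive intervals $[t_i+2T_i,t_i+4T_i]$ overlap, and together they cover $[2T_0,t_{\max}]$. The solutions of (3) agree on the overlaps by local uniqueness. Statements 2 and 3 are pointwise in time, so no error accumulates. ∎

## 7. Proof of Theorem 2

Write $q(t)=(b_j/\beta,x_j)_j$. For admissible data $v_0=o(1)$. Up to time $2a^2=O(\beta^2)$, Theorem 1 gives $b_j=\beta m_j^0+o(1)$ and $x_j=x_j^0+o(1)$. For $t\ge1$, the measure $\rho_t$ is $o(1)$-close to $\mu(q(t))$. We work in a small fixed neighbourhood of $q^0$.

(a) Fix $\lambda<\lambda'<\Lambda$. If the neighbourhood is small, (4) gives $|\dot q|\le e^{-\lambda'\beta}$. The claim follows.

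(b) In the neighbourhood, all $F_{jk}$ and all $z(b_k)$ with $k\ne1$ are $o(z(b_1))$. Hence
$$\dot b_1=-(\mathrm{cap}(x)+o(1))\,z(b_1),\qquad|dq/db_1|\le C/\beta.$$
So $q$ stays in the neighbourhood until $b_1$ has lost $\delta\beta$, provided $\delta$ is small. The time $t(y)$ at which $b_1=\beta m_1^0-y$ satisfies
$$\frac{t(y)}{\mathcal T_\beta}=o(1)+\int_0^y\frac{\mathrm{cap}(x^0)}{\mathrm{cap}(x)+o(1)}\,\frac{z(\beta m_1^0)}{z(\beta m_1^0-y')}\,dy'. \tag{18}$$
The integrand tends to $e^{-y'}$. It is at most $Ce^{-y'/2}$, because $(\log z)'\le-1/2$ on $[d+2,\infty)$. So the ratio tends to $1-e^{-y}$ for fixed $y$, and to $1$ whenever $y\to\infty$. This proves (b).

(c) In the neighbourhood, $|F_{12}|$ exceeds every other term in (4) by a factor $e^{c\beta}$. By (5), the distance $L=|x_1-x_2|$ satisfies
$$\dot L=-\exp\big(-\beta(H_{12}(q)+o(1))\big).$$
The masses, the other centres and the centre of mass of the pair change at rate $o(|\dot L|)$. Since $H_{12}$ is continuous and increasing in $L$, integrating $dL/|\dot L|$ gives the stated time. ∎

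## 8. Proof of Theorem 3

The speed of the evaporating cluster in (E) can be of order $\ell/m_1$, which is not integrable as $m_1\to0$. We first show that this cluster is repelled from the others.

**Lemma 4.** There are $\varrho\in(0,L_0/4]$ and $\ell_0>0$, depending only on $d,N,L_0$, with the following property. Let $\ell\le\ell_0$. Consider cluster $1$ together with any nonempty subset of the other clusters. Suppose that $|x_k-x_k^0|\le2N\ell$ and $|x_1-x_k^0|\ge\varrho$ for every $k$ in this subset. If $|x_1-x_j^0|=\varrho$ for some $j$ in the subset, then
$$(x_1-x_j^0)\cdot\int\nu\,d\omega_1<0.$$

*Proof.* For $d=1$, take $\varrho=L_0/4$. The measure $\omega_1$ gives each side a weight inversely proportional to the gap on that side. For small $\ell$, the gap towards $x_j$ is the shorter one. This proves the claim.

For $d\ge2$, let $\Gamma$ be the Green function of the torus, so that $-\Delta\Gamma=\delta_0-1$. Near $0$ it is the Newtonian kernel $\Gamma_0(|x|)$ plus a smooth even function. In particular,
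$$\nabla\Gamma(x)=-\frac{x}{|S^{d-1}|\,|x|^d}+O(|x|).$$
Up to a positive factor and an additive constant, $h_1=\Gamma*(\omega_1-\sum_{k\ne1}\omega_k)$.

Fix $\varrho$ and let $\ell\to0$. The equations $h_1(x_k)=0$ show that the numbers $|\omega_k|\Gamma_0(\ell)$, $k\ne1$, differ by $O(1)$. So $|\omega_k|\to1/n$, where $n$ is the size of the subset. The equation $\nabla h_1(x_1)=0$ then gives, uniformly,
$$\frac1{|S^{d-1}|\,\ell^{d-1}}\int\nu\,d\omega_1=\frac1n\sum_{k\ne1}\nabla\Gamma(x_1-x_k^0)+o(1).$$
The scalar product of the sum with $x_1-x_j^0$ is $-\varrho^{2-d}/|S^{d-1}|+O(\varrho)$, with a constant depending only on $d,N,L_0$. Choose $\varrho$ small, and then $\ell_0$. ∎

Decrease $\ell_0$ so that $\varrho>(4N+4)\ell_0$. All centres in Lemma 4 are then more than $4\ell$ apart. For fixed $\ell$, compactness makes the inequality of the lemma uniformly strict.

**The system (E) and its perturbations.** Add errors of size at most $\eta$ to the right-hand sides of (E), keeping $m_1'=-1$. For small $\eta$, the following three facts hold during each evaporation.

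- The differences $m_k-m_1$ increase.
- Each surviving centre moves by at most $(\ell+\eta)/(1-\eta)\le3\ell/2$. Indeed, $m_k$ stays above $1-\eta$ times the initial value of $m_1$.
- The centre $x_1$ cannot enter the ball $B(x_k^0,\varrho)$ of any survivor, by Lemma 4.

There are fewer than $N$ evaporations, so the hypotheses of Lemma 4 persist throughout. With $\eta=0$, we conclude that (E) can be solved until $m_1=0$. The survivors converge because their derivatives are bounded. So the $q^i$ are well defined.

**One evaporation for the PDE.** Suppose that at time $\mathcal T_{i-1}$ condition (D) holds with $A$ independent of $\beta$, and that the masses $a_j/\beta$ and the barycentres converge to $q^{i-1}$. This is true for $i=1$.

After the initial layer of length $O(\beta^2)$, divide (4) by $-\dot b_1$. The result is a perturbation of (E). Its errors are at most $\eta$ as long as $b_1\ge M'$, where $M'$ is a large constant independent of $\beta$. This step uses the uniformity of Theorem 1 in the ratios of the masses.

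By the three facts above, the centres stay separated, and $b_1$ reaches $M'$ at a finite time $\mathcal T_i$.

While $b_1\ge\delta\beta$, the errors tend to zero. Gronwall's lemma then gives convergence to the solution of (E). While $b_1\le\delta\beta$, the masses and centres of the survivors change by $O(\delta)$. Letting $\delta\to0$ proves statement 2, and shows that the survivors at time $\mathcal T_i$ converge to $q^i$.

The computation (18) applies down to $b_1=M'$. Let $\hat b$ be the value of $b_1$ at the end of the initial layer. Then
$$\mathcal T_i-\mathcal T_{i-1}=\frac{1+o(1)}{\mathrm{cap}(q^{i-1})\,z(\hat b)},\qquad\hat b=\beta\big(\min_jm_j^{i-1}+o(1)\big).$$
For $i=1$ we have $\hat b=\beta m_1^0+o(1)$, so $\mathcal T_1\sim\mathcal T_\beta$.

The smallest mass increases strictly from one stage to the next, so $\mathcal T_{i-1}=o(\mathcal T_i)$. By (18) again, $b_1$ loses only $O(1)$ before time $(1-\epsilon)\mathcal T_i$. This proves statement 1.

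**Restarting.** Take $M'$ large. By statement 2 of Theorem 1, at time $\mathcal T_i$ the mass outside the $r$-balls of the survivors is at most $M'+1$. So (D) holds for the survivors with $A=M'+1$, and the induction continues.

When one cluster remains, Theorem 1 applies with $N=1$. Conservation of mass gives $b_1=\beta-O(1)$, so $t_{\max}=\infty$. This proves statement 3.

**Ties are exceptional.** Let $\ell\to0$ in (E). On each range $m_1\ge\delta$ the centres become constant. The shares $|\omega_k|$ converge to numbers that depend only on the centres present.

So each limiting difference between two surviving masses is one of finitely many linear forms in $m^0$. These forms are nonzero, because the two survivors' own initial masses have coefficients $1$ and $-1$. Off their zero sets, no tie occurs for small $\ell$. For $d\ge2$ the limiting shares are equal, so the forms are just $m_j^0-m_k^0$. ∎
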